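# Short proofs of the Airy and Robin revival theorems of Boulton, Farmakis and Pelloni

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boulton, Farmakis and Pelloni proved that the quasi-periodic Airy equation has revivals only when the quasi-periodicity parameter is rational, and that a Robin problem for the Schrödinger equation has a weak form of revival. We give short, self-contained proofs of both theorems and of the dichotomies drawn from them. The failure of revival follows from the linear independence of geometric sequences. The Robin formula follows from one differentiation. The original argument also quotes Oskolkov's continuity theorem. We prove the case it needs, at every irrational time, by one estimate on the heat kernel.

## 1. Statements

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. Functions on $(0,2\pi)$ are identified with their periodic extensions. On $L^2(\mathbb T)$, define the translations and the periodic Schrödinger group by
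$$
T_sf(x)=f(x-s),\qquad S(s)e^{inx}=e^{-isn^2}e^{inx}.
$$
For coprime integers $p$ and $q\ge1$, the revival operator of order $\ell$ from [BFP] is
$$
R_\ell(p,q)=\sum_{r=0}^{q-1}c_r\,T_{2\pi r/q},\qquad
c_r=\frac1q\sum_{n \bmod q}e^{2\pi i(nr-pn^\ell)/q}. \tag{1}
$$
A time $t$ is called *rational* if $t/2\pi\in\mathbb Q$. An $L^2$ function is called continuous if it has a continuous representative.

As in [BFP], the solution of each problem below is given by the unitary group of its self-adjoint spatial operator. Thus it depends linearly and boundedly on $u_0\in L^2$, and an eigenfunction evolves by a phase factor.

**Theorem A (Airy).** Let $\theta\in[0,1)$ and $u_0\in L^2(0,2\pi)$. Let $u$ solve
$$
u_t=u_{xxx},\qquad u(\cdot,0)=u_0,\qquad
\partial_x^ku(2\pi,t)=e^{2\pi i\theta}\partial_x^ku(0,t)\quad(k=0,1,2).
$$
Fix $t=2\pi p/q$, with $p,q$ coprime positive integers.

1. We have
$$
u(\cdot,t)=e^{-it\theta^3}e^{i\theta x}\,T_{3\theta^2t}\,S(3\theta t)\,R_3(p,q)\big[e^{-i\theta x}u_0\big]. \tag{2}
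$$
2. Extend $u_0$ to $\mathbb R$ by $\tilde u_0(x+2\pi)=e^{2\pi i\theta}\tilde u_0(x)$. A finite revival formula $u(x,t)=\sum_k b_k\tilde u_0(x-s_k)$, valid for all $u_0$, exists if and only if $\theta\in\mathbb Q$.
3. If $\theta\notin\mathbb Q$ and $u_0$ has bounded variation, then $u(\cdot,t)$ is continuous on $[0,2\pi]$.

For $f$ on $(0,\pi)$, let $f^+$ and $f^-$ be its even and odd extensions to $\mathbb T$. As in [BFP], periodic convolution is normalised by
$$
f*g(x)=\frac1{\sqrt{2\pi}}\int_0^{2\pi}f(y)g(x-y)\,dy.
$$

**Theorem B (Robin).** Let $0<b<1$ and $u_0\in L^2(0,\pi)$. Let $u$ solve
$$
iu_t+u_{xx}=0,\qquad u(\cdot,0)=u_0,\qquad bu=(1-b)u_x\ \text{ at }x=0,\pi.
$$
Put
$$
m=\frac b{1-b},\qquad f_1(x)=\sqrt{\frac\pi2}\,\frac{m\,e^{mx}}{e^{2\pi m}-1}\quad(0<x<2\pi).
$$

1. For every real $t$, on $(0,\pi)$,
$$
u(\cdot,t)=2\sqrt{\tfrac2\pi}\,\langle u_0,e^{mx}\rangle_{L^2(0,\pi)}\,e^{im^2t}f_1
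+S(t)\big[u_0^++2f_1*(u_0^--u_0^+)\big]. \tag{3}
$$
When $t=2\pi p/q$, the operator $S(t)$ equals $R_2(p,q)$.
2. When $t=2\pi p/q$, the solution is $R_2(p,q)u_0^+$ plus a continuous function. When $t$ is irrational and $u_0$ has bounded variation, the solution is continuous.

Parts A(1) and B(1) contain the two main theorems of [BFP], Theorems 1.1 and 1.2, with the same hypotheses. The other parts are the revival and continuity conclusions drawn from them there.

We take $f_1$ from Section 5 of [BFP]. In the arXiv statement of Theorem 1.2, the "$-1$" is misprinted inside the exponent. The informal remarks in [BFP] on nowhere differentiability belong to neither theorem and are not treated here. They require further hypotheses, since an eigenfunction stays smooth.

## 2. Previous proofs and what is new

**The Airy theorem.** In [BFP], formula (2) comes from an eigenfunction series and a lemma on revival operators. Farmakis [F] extended the result to all integer polynomial dispersion relations of degree at least three, using gauge and Galilean transformations.

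In both papers, the failure of revival rests on a quoted result: $S(s)f$ is continuous when $f$ has bounded variation and $s$ is an irrational time. This is due to Oskolkov [O, Proposition 14]. His theorem covers all polynomial phases and builds on the exponential sum estimates of Arkhipov and Oskolkov [AO].

For quadratic phases there is a short argument by dyadic Weyl sums. However, it needs $\sum_kq_k^{-1/2}\log q_{k+1}<\infty$, where the $q_k$ are the continued fraction denominators of $s/2\pi$. Chen [C] presents this argument and shows that the condition is necessary for the corresponding one-sided series. That argument therefore cannot cover every irrational $\theta$.

**The Robin theorem.** In [BFP], formula (3) is deduced from a decomposition into five auxiliary periodic problems. The arXiv text omits the proof of that decomposition.

**What is new.** The contribution is in the proofs.

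- The failure of revival, A(2), is proved by a few lines of linear algebra. No regularity theorem or exponential sum estimate is used.
- The Robin formula is reduced to the single identity (6). There are no auxiliary problems or reflection coefficients, and completeness of the eigenfunctions is proved along the way.
- Oskolkov's theorem is no longer quoted. The case needed is proved in Section 5, without Weyl or Vinogradov estimates, incomplete Gauss sums or any Diophantine condition.

Formula (2) itself is the binomial theorem applied to each Fourier mode. Our verification is a compressed form of the one in [BFP], and we claim no new idea for that step.

Two classical ideas are used. The operator $m-\partial_x$ turns Robin conditions into Dirichlet conditions; see Bondurant and Fulling [BF], who trace the method to 1891. Estimating theta series through continued fractions goes back to Hardy and Littlewood [HL], and was applied to the Schrödinger kernel by Kapitanski and Rodnianski [KR].

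Beyond basic Fourier analysis, we use only the formula for the heat kernel and two textbook inequalities for continued fractions.

## 3. The Airy formula and the failure of revival

The sequence $e^{-2\pi ipn^\ell/q}$ has period $q$, and the $c_r$ in (1) are its discrete Fourier coefficients. Fourier inversion on $\mathbb Z/q\mathbb Z$ gives $\sum_rc_re^{-2\pi inr/q}=e^{-2\pi ipn^\ell/q}$. That is,
$$
R_\ell(p,q)e^{inx}=e^{-2\pi ipn^\ell/q}e^{inx}. \tag{4}
$$
In particular, $R_2(p,q)=S(2\pi p/q)$.

**Proof of A(1).** The functions $\varphi_n=e^{i(n+\theta)x}$, $n\in\mathbb Z$, satisfy the boundary conditions and form an orthogonal basis of $L^2(0,2\pi)$. Both sides of (2) are bounded and linear in $u_0$, so we may take $u_0=\varphi_n$. The left side is then $\lambda(n)\varphi_n$, where $\lambda(n)=e^{-it(n+\theta)^3}$. By (4), the right side is
$$
e^{-it(\theta^3+3\theta^2n+3\theta n^2+n^3)}\varphi_n=\lambda(n)\varphi_n. \qquad\square
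$$

**Proof of A(2).** If $\theta\in\mathbb Q$, then $S(3\theta t)$ is a finite combination of translations, by (4). Since $e^{i\theta x}T_s[e^{-i\theta x}u_0]=e^{i\theta s}\tilde u_0(x-s)$, formula (2) is then a finite revival formula.

Conversely, suppose that a finite revival formula exists. Taking $u_0=\varphi_n$ shows that $\lambda$ lies in the span of the finitely many sequences $n\mapsto e^{-ins_k}$. Hence so does every shift of $\lambda$. But $tq\in2\pi\mathbb Z$, so expanding the cube gives, for every integer $j$,
$$
\lambda(n+jq)=C_j\,\omega^{jn}\lambda(n),\qquad \omega=e^{-12\pi ip\theta},
$$
where $C_j\neq0$ does not depend on $n$. If $\theta$ is irrational, the numbers $\omega^j$ are distinct. Geometric sequences with distinct ratios are linearly independent, and $\lambda$ never vanishes. So these infinitely many shifts are linearly independent, a contradiction. $\square$

## 4. The Robin formula

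**Proof of B(1).** Let $P$ be the orthogonal projection of $L^2(0,\pi)$ onto the span of $e^{mx}$. Put
$$
Kg=2f_1*g,\qquad Ef=f^++K(f^--f^+).
$$
Since $\|e^{mx}\|^2=(e^{2\pi m}-1)/(2m)$, formula (3) says that
$$
u(\cdot,t)=e^{im^2t}Pu_0+S(t)Eu_0\quad\text{on }(0,\pi). \tag{5}
$$

Direct integration gives $Ke^{inx}=\frac m{m-in}e^{inx}$. So $K$ maps $L^2(\mathbb T)$ boundedly into $H^1(\mathbb T)$, and $(m-\partial_x)Kg=mg$. For $f\in C^1[0,\pi]$, the even extension is continuous on $\mathbb T$, so $(f^+)'=(f')^-$ as distributions. Therefore
$$
(m-\partial_x)Ef=(mf-f')^-\quad\text{on }\mathbb T. \tag{6}
$$
This identity determines $Ef$, because the symbol $m-in$ never vanishes. We use it to check (5) on eigenfunctions. The boundary condition says that $mf-f'$ vanishes at $0$ and $\pi$.

*The datum $e^{mx}$.* Here $mf-f'=0$, so the solution is $e^{im^2t}e^{mx}$. By (6), $Ef=0$. Thus (5) holds.

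*The data $\psi_j=(m+\partial_x)\sin jx$, $j\ge1$.* Here
$$
(m-\partial_x)\psi_j=(m^2+j^2)\sin jx.
$$
This vanishes at $0$ and $\pi$, so the solution is $e^{-ij^2t}\psi_j$. It is also odd, so (6) shows that $E\psi_j$ is the trigonometric polynomial $\psi_j$ on all of $\mathbb T$. Finally, $P\psi_j=0$, since $e^{mx}\psi_j=(e^{mx}\sin jx)'$. Thus (5) holds again.

Both sides of (5) are bounded and linear in $u_0$, so it remains to show that these data have dense span. Let $h\perp e^{mx}$, and put
$$
g(x)=e^{-mx}\int_0^xe^{my}h(y)\,dy.
$$
Then $h=(m+\partial_x)g$ and $g(0)=g(\pi)=0$. Hence $g^-\in H^1(\mathbb T)$, and the sine series of $g$ converges in $H^1$. Applying $m+\partial_x$ to that series shows that $h$ lies in the closed span of the $\psi_j$. $\square$

This completes the proofs of Theorems 1.1 and 1.2 of [BFP], and of the revival criterion. The last section is needed only for the continuity statements.

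## 5. Continuity at irrational times

**Lemma** (the quadratic case of Oskolkov's theorem). *If $f$ has bounded variation on $\mathbb T$ and $s/2\pi\notin\mathbb Q$, then $S(s)f$ is continuous.*

**Proof.** For $\varepsilon>0$, let $F_\varepsilon$ be obtained from $f$ by the Fourier multiplier $e^{-(\varepsilon+is)n^2}$. These functions are smooth, satisfy $\partial_\varepsilon F_\varepsilon=\partial_x^2F_\varepsilon$, and tend to $S(s)f$ in $L^2$ as $\varepsilon\to0$.

Let $a_k/q_k$ be the continued fraction convergents of $s/2\pi$. They are in lowest terms and satisfy [HW, Chapter X]
$$
\Big|s-\frac{2\pi a_k}{q_k}\Big|\le\delta_k:=\frac{2\pi}{q_kq_{k+1}},\qquad q_{k+2}\ge2q_k.
$$
Let $V$ be the total variation of $f$ on $\mathbb T$. We prove that
$$
\|F_{\delta_k}-F_{\delta_{k-1}}\|_\infty\le \frac{3V}{\sqrt{q_{k-1}}}\qquad(k\ge1). \tag{7}
$$
The right side is summable and $\delta_k\downarrow0$. So (7) shows that $F_{\delta_k}$ converges uniformly, which proves the lemma.

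Fix $k$, and write $a=a_k$, $q=q_k$ and $\delta=\delta_{k-1}$.

*Step 1: the revival coefficients are small.* Let $c_r$, $r\in\mathbb Z/q\mathbb Z$, be the coefficients of $R_2(a,q)$. Replacing $n$ by $n+1$ in (1) gives $|c_r|=|c_{r-2a}|$. So each modulus occurs at least $q/\gcd(2a,q)\ge q/2$ times. Parseval's identity gives $\sum_r|c_r|^2=1$, and hence $|c_r|\le\sqrt{2/q}$.

*Step 2: $F_\varepsilon$ is a smoothed revival.* For $\operatorname{Re}z>0$, the multiplier $e^{-zn^2}$ acts by ordinary convolution over $\mathbb R$ with the heat kernel
$$
G_z(y)=(4\pi z)^{-1/2}e^{-y^2/(4z)}.
$$
Take $z=\varepsilon+i(s-2\pi a/q)$. By (4), $F_\varepsilon$ is the convolution of $G_z$ with $R_2(a,q)f$. In $\partial_\varepsilon F_\varepsilon=\partial_x^2F_\varepsilon$, put one derivative on $G_z$ and the other on $f$. By Step 1,
$$
|\partial_\varepsilon F_\varepsilon(x)|\le\sqrt{\frac2q}\int_{[0,2\pi)}\sum_{r\in\mathbb Z}\Big|G_z'\Big(x-y-\frac{2\pi r}q\Big)\Big|\;|df|(y). \tag{8}
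$$

*Step 3: integrate in $\varepsilon$.* For $\varepsilon\ge\delta_k$ we have $|\operatorname{Im}z|\le\varepsilon$, so $\operatorname{Re}(1/z)\ge1/(2\varepsilon)$. Also $|z|\ge\varepsilon$. Therefore
$$
|G_z'(w)|\le\frac{|w|}{4\sqrt\pi\,\varepsilon^{3/2}}\,e^{-w^2/(8\varepsilon)}.
$$
For $w\ne0$, the substitution $v=|w|/\sqrt\varepsilon$ gives
$$
\int_{\delta_k}^{\delta}|G_z'(w)|\,d\varepsilon
\le\frac1{2\sqrt\pi}\int_{|w|/\sqrt\delta}^\infty e^{-v^2/8}\,dv
\le\frac1{\sqrt2}\,e^{-w^2/(8\delta)}. \tag{9}
$$
The last step uses $(v_0+v)^2\ge v_0^2+v^2$ for $v_0,v\ge0$. For $w=0$ the left side vanishes, so the bound holds there too.

The sum of a Gaussian over an arithmetic progression of step $h$ is at most its maximum plus $h^{-1}$ times its integral. Indeed, each superlevel set is an interval, and an interval of length $L$ contains at most $1+L/h$ points of the progression. Now integrate (8) over $\delta_k\le\varepsilon\le\delta$, apply (9), and take $h=2\pi/q$:
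$$
\|F_{\delta_k}-F_{\delta_{k-1}}\|_\infty
\le\frac V{\sqrt q}\Big(1+\frac q{2\pi}\sqrt{8\pi\delta}\Big)
=\frac V{\sqrt{q_k}}+\frac{2V}{\sqrt{q_{k-1}}}.
$$
This proves (7). $\square$

The bound (9) does not depend on $\delta_k$, thanks to the factor $|w|$ in $G_z'(w)$. This is why no $\log q_{k+1}$ appears and every irrational time is covered.

**Proof of A(3).** The periodic extension of $e^{-i\theta x}u_0$ has bounded variation on $\mathbb T$. So does $R_3(p,q)[e^{-i\theta x}u_0]$, which is a finite combination of its translates. Since $3\theta t/2\pi=3\theta p/q$ is irrational, the lemma and (2) show that $u(\cdot,t)$ is $e^{i\theta x}$ times a continuous periodic function. $\square$

**Proof of B(2).** By (5),
$$
u(\cdot,t)-S(t)u_0^+=e^{im^2t}Pu_0+S(t)K(u_0^--u_0^+).
$$
The first term on the right is smooth. The second lies in $H^1(\mathbb T)$, so it is continuous. At rational times, $S(t)u_0^+=R_2(p,q)u_0^+$ by (4). At irrational times, the lemma shows that $S(t)u_0^+$ is continuous whenever $u_0$ has bounded variation. $\square$

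## References

[AO] G. I. Arkhipov and K. I. Oskolkov, *On a special trigonometric series and its applications*, Mat. Sb. 134 (1987), 147–157.

[BF] J. D. Bondurant and S. A. Fulling, *The Dirichlet-to-Robin transform*, arXiv:math-ph/0408054.

[BFP] L. Boulton, G. Farmakis and B. Pelloni, *Beyond periodic revivals for linear dispersive PDEs*, arXiv:2103.01663.

[C] X. Chen, *Talbot effect for the periodic Benjamin–Ono equation*, arXiv:2608.02567.

[F] G. Farmakis, *Revivals in time-evolution quasi-periodic problems*, arXiv:2311.02780.

[HL] G. H. Hardy and J. E. Littlewood, *Some problems of Diophantine approximation II*, Acta Math. 37 (1914), 193–239.

[HW] G. H. Hardy and E. M. Wright, *An Introduction to the Theory of Numbers*, Oxford University Press.

[KR] L. Kapitanski and I. Rodnianski, *Does a quantum particle know the time?*, arXiv:quant-ph/9711062.

[O] K. I. Oskolkov, *A class of I. M. Vinogradov's series and its applications in harmonic analysis*, in *Progress in Approximation Theory*, Springer, 1992, 353–402.
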